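\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\newcommand{\Lat}{\mathcal L}
\title[Rank functions on polynomial rings]{Extensions of Sylvester rank functions to polynomial rings}
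\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E50; Secondary 16S36, 16K40, 46L10, 06C20}
\keywords{Sylvester rank function, regular ring, lattice valuation, free skew field}

\begin{document}
\begin{abstract}
Let $R$ be a simple regular ring which is complete in its rank metric,
and let $K$ be its center. We prove that every Sylvester rank function on
$K[t]$ has exactly one extension to $R[t]$, which answers a question of
Jaikin-Zapirain. We also show that uniqueness fails for two commuting
variables, already when $R$ is the free skew field over $\C$. Both
arguments decompose a lattice valuation along a chain of submodules. The
second also uses a comparison between $n$ and $n+1$ copies of a module,
and the spectral gap of the free group.
\end{abstract}
\maketitle

\section{Introduction}
Sylvester rank functions go back to Malcolmson \cite{Malcolmson}, who
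described homomorphisms to skew fields by integer-valued functions on
matrices. On von Neumann regular rings, the real-valued ones amount to
the pseudo-rank functions studied in \cite{GH,Goodearl}. Jaikin-Zapirain
used them to prove the sofic L\"uck approximation conjecture in
characteristic zero \cite{JZbase}. Liu and Zhang recently showed that the
space $\PP(\Lambda)$ of normalized rank functions on a unital ring
$\Lambda$ is a Choquet simplex whenever it is nonempty
\cite[Theorem~3]{LZ}.

By a \emph{continuous factor} we mean a simple regular ring $R$ with a
rank function $\rk$ such that $R$ is complete for the metric $\rk(a-b)$.
Examples are the simple artinian rings, von Neumann's irreducible
continuous rings, and the algebra of operators affiliated with a
$\mathrm{II}_1$ factor. The center $K$ of $R$ is a field.
Jaikin-Zapirain asked whether every rank function on $K[t]$ extends
uniquely to $R[t]$ \cite[Question~8.7]{JZsurvey}. The question arose from
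an attempt to handle transcendental field extensions in the approximation
conjecture; see \cite[Question~1]{JL}.

Particular extensions, called natural, were constructed by
Jaikin-Zapirain \cite{JZbase} and by Jiang and Li \cite{JiLi}.
Jaikin-Zapirain and L\'opez-\'Alvarez described the rank functions on
Dedekind domains and on skew Laurent polynomial rings over skew fields,
and they answered the question positively for simple artinian $R$
\cite{JL}. As far as we know, the non-artinian case has remained open. We
answer the question for every continuous factor.

\begin{maintheorem}\label{thm:one}
Let $R$ be a continuous factor with center $K$. Then restriction is an
affine homeomorphism $\PP(R[t])\to\PP(K[t])$.
\end{maintheorem}

A tracial state on $M\otimes A$, with $M$ a finite factor and $A$ a
unital $C^*$-algebra, is determined by its restriction to $A$. One might
therefore expect Theorem~\ref{thm:one} to hold with any $K$-algebra in
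place of $K[t]$. It fails as soon as there are two variables. Let $F_2$
be the free group on $u_1,u_2$, and let $\U$ be the algebra of operators
affiliated with its von Neumann algebra. Linnell proved that the division
closure $\mathcal D$ of $\C[F_2]$ in $\U$ is a skew field, namely the free
skew field on two generators \cite{Linnell}. Both $\mathcal D$ and $\U$
are continuous factors with center $\C$.

\begin{maintheorem}\label{thm:two}
Let $R$ be $\mathcal D$ or $\U$. Some rank function on $\C[t_1,t_2]$ has
uncountably many extensions to $R[t_1,t_2]$. The extensions can be chosen
to vanish on the ideal $(t_1,t_2)^3$.
\end{maintheorem}

Setting further variables equal to zero, we see that unique extension to
$R[t_1,\dots,t_d]$ holds for all continuous factors exactly when $d\leq1$.
Theorem~\ref{thm:two} comes from a rank function on
$\U\langle y_1,y_2\rangle=\U\otimes_\C\C\langle y_1,y_2\rangle$, where the
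free variables $y_i$ commute with $\U$.

\begin{maintheorem}\label{thm:pencil}
There is $\rho\in\PP(\U\langle y_1,y_2\rangle)$ such that
$\rho(1-u_1y_1-u_2y_2)\leq 49/50$.
\end{maintheorem}

Parts of our method resemble two ideas of Liu and Zhang, although we do not quote
their theorems in the proofs. The first is to treat rank as a valuation
on a modular lattice and to decompose it along chains, as in Birkhoff's
formula for the positive part of a valuation \cite[Section~4]{LZ},
\cite{Birkhoff}. For Theorem~\ref{thm:one}, we use chains of kernels
and images. For Theorem~\ref{thm:pencil}, in the spirit of that formula, we
build a chain which collects the nonnegative increments of a difference
of two dimensions. The second idea is that a comparison can become exact
when $n$ copies are compared with $n+1$ copies, at a cost which
disappears on dividing by $n$ \cite[Proposition~3.2 and Lemma~5.2]{LZ}.
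A similar algebraic comparison reduces Theorem~\ref{thm:pencil} to a lower bound
for numbers of generators.

Several other ingredients have earlier sources. The normal form used for
Theorem~\ref{thm:one} is a stable variant of von Neumann's theorem on the
density of algebraic elements \cite{Halperin}, which Bernard and
Schneider have refined in their work on unit groups of continuous rings.
We prove it through a version of Amitsur's lemma on locally dependent
operators \cite{Amitsur}. Lubotzky and Zelmanov derived dimension
expansion from a spectral gap \cite{LuZe}. To make the expansion uniform
under amplification, we adapt the scaling argument of Kempf and Ness
\cite{KN}, Barthe \cite{Barthe}, and Forster \cite{Forster}.

Section~\ref{sec:prelim} collects background on rank functions and
regular rings. The normal form is obtained in Section~\ref{sec:normal}
and applied to Theorem~\ref{thm:one} in Section~\ref{sec:one}.
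Section~\ref{sec:gen} relates rank functions to numbers of generators,
and Section~\ref{sec:chain} contains the estimate for the free group.
Theorems~\ref{thm:two} and~\ref{thm:pencil} are deduced in
Section~\ref{sec:two}.

\section{Preliminaries}\label{sec:prelim}
Rings and ring homomorphisms are unital, and modules are right modules.

\begin{definition}[{\cite{Malcolmson,HL}}]
A \emph{rank function} on a ring $\Lambda$ is a function $\rho$ from
rectangular matrices over $\Lambda$ to $[0,\infty)$ with $\rho(0)=0$,
$\rho(1)=1$, $\rho(XY)\leq\min\{\rho(X),\rho(Y)\}$, and
\[
 \rho\begin{pmatrix}X&Z\\0&Y\end{pmatrix}\geq
 \rho\begin{pmatrix}X&0\\0&Y\end{pmatrix}=\rho(X)+\rho(Y).
\]
These functions form a compact convex set $\PP(\Lambda)$ under pointwise
convergence.
\end{definition}

If $\psi:\Lambda'\to M_d(\Lambda)$ is a homomorphism and
$\rho\in\PP(\Lambda)$, then $\frac1d\rho\circ\psi\in\PP(\Lambda')$.

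\begin{proposition}[{\cite[Theorem~4]{Malcolmson}, \cite[Theorem~2.9]{HL}}]
\label{prop:module}
The formula $\dim_\rho(\Lambda^m/X\Lambda^n)=m-\rho(X)$ identifies
$\PP(\Lambda)$ with the set of nonnegative functions on isomorphism
classes of finitely presented modules which are additive on direct sums,
take the value $1$ at $\Lambda$, and satisfy
\[
 \dim_\rho M_3\leq\dim_\rho M_2\leq\dim_\rho M_1+\dim_\rho M_3
\]
for every exact sequence $M_1\to M_2\to M_3\to0$.
\end{proposition}

If $\sigma$ is the pullback of $\rho$ along $S\to\Lambda$, then
$\dim_\rho(N\otimes_S\Lambda)=\dim_\sigma N$.

Let $R$ be a regular ring with a rank function $\rk$, and write
$\dim=\dim_{\rk}$. Finitely generated submodules of a finitely generated
projective module $P$ are direct summands. They form a modular lattice
$\Lat(P)$ under sum and intersection. Kernels and images of maps between
such modules are finitely generated \cite[Chapters~1 and~2]{Goodearl}.
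Hence $\dim$ is an increasing \emph{valuation} on $\Lat(P)$, which means
that it is order preserving and
\[
 \dim(U+V)+\dim(U\cap V)=\dim U+\dim V.
\]
For a map $w:P\to Q$ we put $\rk w=\dim wP$.

\begin{proposition}[{\cite[Theorem~19.7 and Corollary~9.16]{Goodearl}}]
\label{prop:factor}
Let $R$ be a continuous factor. Every finitely generated projective
$R$-module is injective. If $P,Q$ are such modules and
$\dim P\leq\dim Q$, then $P$ is isomorphic to a direct summand of $Q$.
\end{proposition}

The cited results say that $R$ is self-injective and that one of $P,Q$
embeds in the other. The form above follows because nonzero projective
modules have positive dimension.

We also need the Hahn--Banach theorem of Goodearl and Handelman
\cite{GH}. A \emph{state} on an ordered abelian group with order unit $e$
is a positive homomorphism to $\mathbb R$ sending $e$ to $1$.

\begin{proposition}[{\cite[Proposition~4.7]{GoodearlPO}}]\label{prop:GH}
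Let $(\mathcal G,e)$ be a nonzero partially ordered abelian group with
order unit, and let $x\in\mathcal G$. Some state takes at $x$ the value
$\inf\{r/k: r\in\mathbb Z,\ k\geq1,\ kx\leq re\}$.
\end{proposition}

\section{A normal form for endomorphisms}\label{sec:normal}
In this section and the next, $R$ is a continuous factor with center $K$,
and $P,Q$ denote finitely generated projective $R$-modules.

\begin{definition}
A \emph{tile} for maps $w_1,\dots,w_d:P\to Q$ is a submodule
$E\subseteq P$ such that the map $E^d\to Q$,
$(z_j)\mapsto\sum_jw_jz_j$, is injective.
\end{definition}

The next lemma is the analogue of Amitsur's lemma. Its error term depends
only on $d$, so it becomes negligible when we pass to many copies of $P$.

\begin{lemma}\label{lem:tile}
Suppose that every nontrivial $K$-linear combination of
$w_1,\dots,w_d:P\to Q$ has rank at least $c$. Then there is a tile
$E\in\Lat(P)$ with $d\dim E\geq c-3d(d-1)$.
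\end{lemma}

\begin{proof}
For $d=1$, take a complement of $\ker w_1$. Let $d>1$ and argue by
induction. Zorn's lemma gives a maximal tile $E$. An essential extension
of a tile inside $P$ is again a tile. Since $P$ is injective, $E$ is
therefore a direct summand. Replace $Q$ by $Q/\sum_jw_jE$ and $c$ by
$c-d\dim E$. A nonzero tile for the new maps could be added to $E$, so
there is none. We assume $c>3d(d-1)$ and derive a contradiction.

Call $v:R^r\to P$ \emph{good} if $(n_j)\mapsto\sum_{j<d}w_jvn_j$ is
injective on $(R^r)^{d-1}$. Let $U\in\Lat(Q)$ have dimension at most
$4(d-1)$. The induction hypothesis, applied to
$w_1,\dots,w_{d-1}:P\to Q/U$, gives a tile $E'$ for these maps with
\[
 (d-1)\dim E'\geq c-4(d-1)-3(d-1)(d-2)>2(d-1).
\]
By Proposition~\ref{prop:factor}, there is thus a map $R^2\to P$ which is
good modulo $U$.

We claim that for every good $v:R^r\to P$ with $r\geq2$, there are unique
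scalars $\alpha_j\in K$ such that
\begin{equation}\label{eq:scalars}
 w_dv=\sum_{j<d}\alpha_jw_jv.
\end{equation}
For $N\in\Lat(R^r)$, let $N_1$ be a complement in $N$ of
$\{n\in N:w_dvn\in\sum_{j<d}w_jvN\}$. Then $vN_1$ is a tile for
$w_1,\dots,w_d$, and hence $N_1=0$. Thus
$w_dvN\subseteq\sum_{j<d}w_jvN$. Taking $N=R^r$ gives unique
$\alpha_j\in M_r(R)$ with $w_dv=\sum_{j<d}w_jv\alpha_j$. By goodness,
$\alpha_jN\subseteq N$ for every $N$. Let $e_1,\dots,e_r$ be the standard
basis. The choices $N=e_iR$ show that
$\alpha_j=\operatorname{diag}(a_1,\dots,a_r)$. The choices
$N=(e_1+e_iz)R$, with $i>1$, give $a_iz=za_1$ for all $z\in R$. Hence all
$a_i$ equal one central element, which proves the claim.

Fix a good $v_0:R^2\to P$ with scalars $\alpha_j$, and put
$w=w_d-\sum_{j<d}\alpha_jw_j$. Given any $u:R^2\to P$, choose
$v:R^2\to P$ good modulo
\[
 U=\sum_{j<d}(w_jv_0R^2+w_juR^2).
\]
The maps $(v_0,v)$ and $(v_0,v+u)$ from $R^4$ to $P$ are good.
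Restriction to the first two coordinates shows that their scalars in
\eqref{eq:scalars} are the $\alpha_j$. Therefore $wv=w(v+u)=0$, and so
$wu=0$. As $u$ was arbitrary, $w=0$. This contradicts $c>0$.
\end{proof}

For $a\in\operatorname{End}_R(P)$, let $P_a$ be the $R[t]$-module $P$ on
which $t$ acts as $a$. It is the cokernel of $t-a:P[t]\to P[t]$. We call
an $R[t]$-module \emph{elementary} if it is a finite direct sum of
modules $Q\otimes_KN$, with $N$ a finitely generated $K[t]$-module.

\begin{proposition}\label{prop:normal}
Let $a\in\operatorname{End}_R(P)$ and $\eps>0$. For all large $k$ there
is $a'\in\operatorname{End}_R(P^k)$ such that $(P^k)_{a'}$ is elementary
and $\rk(a^{\oplus k}-a')\leq3\eps k$.
\end{proposition}

\begin{proof}
Let $\beta$ be the supremum of $\dim\ker f(a)$ over nonzero $f\in K[t]$.
Choose a monic $f$ such that $Z=\ker f(a)$ has dimension greater than
$\beta-\eps$, and choose $d\geq1$ with $\dim P\leq\eps d$. Below, $O(1)$
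is a quantity bounded independently of $k$, and we write $a$ also for
$a^{\oplus k}$.

Let $p$ be a monic irreducible factor of $f$, of degree $e$ and
multiplicity $n$. Put
\[
 N_m=\ker p(a)^m\quad(0\leq m\leq n),\qquad
 S_m=p(a)^{m-1}N_m\quad(1\leq m\leq n),\qquad S_{n+1}=0.
\]
Then $S_1\supseteq\dots\supseteq S_{n+1}$ and
$\dim S_m=\dim N_m-\dim N_{m-1}$. Summing along this chain gives
\begin{equation}\label{eq:layers}
 \sum_{m=1}^nm\dim(S_m/S_{m+1})=\dim N_n.
\end{equation}
The module $S_m$ is invariant under $a$ and annihilated by $p(a)$. Hence
$h(a)$ is an automorphism of $S_m$ whenever $h\neq0$ and $\deg h<e$, and
$h(a)p(a)^{m-1}$ maps $N_m$ onto $S_m$. Apply Lemma~\ref{lem:tile} to the
maps
\[
 a^ip(a)^{m-1}:N_m^k\longrightarrow(S_m/S_{m+1})^k\qquad(0\leq i<e).
\]
We obtain tiles $E_m\subseteq N_m^k$ with
$e\dim E_m\geq k\dim(S_m/S_{m+1})-O(1)$.

The $R[t]$-homomorphism
\[
 \bigoplus_{m=1}^nE_m\otimes_KK[t]/(p^m)\longrightarrow N_n^k,
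 \qquad z\otimes h\longmapsto h(a)z,
\]
is injective. Otherwise its kernel contains a nonzero element annihilated
by $p$. Such an element has the form
$\sum_m\sum_{i<e}z_{m,i}\otimes t^ip^{m-1}$. Take the least $m$ for which
some $z_{m,i}$ is nonzero. Reduction modulo $S_{m+1}^k$ then contradicts
the choice of $E_m$. By \eqref{eq:layers}, the image has dimension at
least $k\dim N_n-O(1)$. Since $Z$ is the direct sum of the modules $N_n$
belonging to the different factors $p$, we obtain an elementary submodule
$Z'\subseteq Z^k$ with $\dim Z'\geq k\dim Z-O(1)$.

For nonzero $h\in K[t]$, the map $h(a):P\to P/Z$ has kernel
$\ker(fh)(a)$, and so has rank at least $\dim P-\beta$.
Lemma~\ref{lem:tile} gives a tile $E$ for
$1,a,\dots,a^{d-1}:P^k\to(P/Z)^k$ with
$d\dim E\geq k(\dim P-\beta)-O(1)$. Thus
\[
 P^k=Z'\oplus E\oplus aE\oplus\dots\oplus a^{d-1}E\oplus C,
 \qquad\dim C\leq\eps k+O(1),
\]
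for some $C$, and $\dim E\leq\eps k$. Let $a'$ be zero on
$a^{d-1}E\oplus C$ and equal to $a$ on the other summands. Then
\[
 (P^k)_{a'}\cong Z'\oplus\bigl(E\otimes_KK[t]/(t^d)\bigr)
 \oplus\bigl(C\otimes_KK[t]/(t)\bigr),
\]
and $\rk(a-a')\leq2\eps k+O(1)$.
\end{proof}

\section{Rank functions in one variable}\label{sec:one}
We first evaluate a rank function on elementary modules.

\begin{lemma}\label{lem:product}
Let $\rho\in\PP(R[t])$, and let $\sigma$ be its restriction to $K[t]$.
\begin{enumerate}
\item For every finitely generated $K[t]$-module $N$, we have
$\dim_\rho(Q\otimes_KN)=\dim Q\cdot\dim_\sigma N$.
\item If $\phi,\phi':P[t]\to Q[t]$ and the image of $\phi-\phi'$ lies in
$E[t]$, where $E\in\Lat(Q)$, then
$|\dim_\rho\coker\phi-\dim_\rho\coker\phi'|\leq\dim E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $Q\mapsto\dim_\rho(Q\otimes_KN)$ is nonnegative and
additive, and its value at $R$ is $\dim_\sigma N$. If $\dim Q\leq r/k$,
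then $Q^k$ is a summand of $R^r$ by Proposition~\ref{prop:factor}. If
$\dim Q\geq r/k$, then $R^r$ is a summand of $Q^k$. Approximating
$\dim Q$ by rationals gives the formula.

(2) Both cokernels have the same quotient $C$ by the image of $E[t]$.
By (1) and Proposition~\ref{prop:module}, both have dimension between
$\dim_\rho C$ and $\dim_\rho C+\dim E$.
\end{proof}

For monic irreducible $p\in K[t]$ and $j\geq1$, send $t$ to the companion
matrix of $p^j$. The resulting homomorphism $R[t]\to M_{j\deg p}(R)$
defines $\rho_{p,j}\in\PP(R[t])$. Let $\rho_\infty$ be a cluster point of
the sequence $(\rho_{t,j})_{j\geq1}$. The next proof contains the
description of $\PP(K[t])$ given in \cite{JL}.

\begin{lemma}\label{lem:exists}
Every $\sigma\in\PP(K[t])$ is the restriction of a countable convex
combination of $\rho_\infty$ and the $\rho_{p,j}$.
\end{lemma}

\begin{proof}
By the structure theorem for $K[t]$-modules, $\sigma$ is determined by
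the numbers $\delta_p(m)=\dim_\sigma K[t]/(p^m)$. For the restriction of
$\rho_{p,j}$, they equal $\min\{m,j\}/j$ at $p$ and zero at the other
irreducible polynomials. For the restriction of $\rho_\infty$, they all
vanish.

The function $\delta_p$ is increasing. It is concave because the maps
$x\mapsto(px,x)$ and $(y,z)\mapsto y-pz$ form an exact sequence
\[
 K[t]/(p^m)\to K[t]/(p^{m+1})\oplus K[t]/(p^{m-1})\to K[t]/(p^m)\to0.
\]
A finite sum of modules $K[t]/(p^m)$ with distinct $p$ is cyclic, so
$\sum_p\lim_m\delta_p(m)\leq1$. Put
\[
 c_{p,j}=j\bigl(2\delta_p(j)-\delta_p(j-1)-\delta_p(j+1)\bigr)\geq0.
\]
Summation by parts gives $\delta_p(m)=\sum_jc_{p,j}\min\{m,j\}/j$.
Letting $m\to\infty$, we get $c=\sum_{p,j}c_{p,j}\leq1$. Hence
$\sum_{p,j}c_{p,j}\rho_{p,j}+(1-c)\rho_\infty$ extends $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Restriction is a continuous affine map of compact Hausdorff spaces, and
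it is surjective by Lemma~\ref{lem:exists}. It remains to prove
injectivity. Let $\rho,\rho'\in\PP(R[t])$ agree on $K[t]$, and put
$\Delta=\dim_\rho-\dim_{\rho'}$. This function is additive, and it
vanishes on elementary modules by Lemma~\ref{lem:product}(1).

Let $a\in\operatorname{End}_R(P)$. With $k$ and $a'$ as in
Proposition~\ref{prop:normal}, Lemma~\ref{lem:product}(2) gives
$k|\Delta(P_a)|\leq2\rk(a^{\oplus k}-a')\leq6\eps k$. Hence
\begin{equation}\label{eq:Pa}
 \Delta(P_a)=0\qquad(a\in\operatorname{End}_R(P)).
\end{equation}

Now let $M$ be any finitely presented $R[t]$-module. After adjoining
multiples of its generators by powers of $t$, we can present $M$ by a
\emph{pencil} $a+tb:P[t]\to Q[t]$ with $a,b:P\to Q$. Fix $\eps>0$. Among
all pencils whose cokernel $M'$ satisfies $\Delta(M')=\Delta(M)$, choose
one for which $\dim P+\dim Q$ is less than $\eps$ above the infimum.
Write
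\[
 P=\ker b\oplus P',\qquad Q=bP\oplus Q_0.
\]
We use the two steps of Kronecker's reduction of a pencil.

First, $M'$ is also the cokernel of the induced pencil
$P'[t]\to(Q/a(\ker b))[t]$. The choice of the pencil forces
$\dim\ker b<\eps$.

Second, let $a_0:P\to Q_0$ be the second component of $a$, and write
$P=\ker a_0\oplus P_1$ and $Q_0=a_0P_1\oplus Q_1$. The pencil maps
$(\ker a_0)[t]$ into $(bP)[t]$, and it maps $P_1[t]$ onto a complement of
$(bP\oplus Q_1)[t]$ in $Q[t]$. Therefore
\[
 M'\cong Q_1[t]\oplus\coker\bigl(a+tb:(\ker a_0)[t]\to(bP)[t]\bigr).
\]
Since $\Delta(Q_1[t])=0$, the choice of the pencil forces
$\dim Q_0<\eps$.

Let $a_1:P\to Q$ vanish on $\ker b$ and equal the $bP$-component of $a$
on $P'$. The image of $a-a_1$ lies in $a(\ker b)+Q_0$, which has
dimension less than $2\eps$. As $b:P'\to bP$ is an isomorphism,
$\coker(a_1+tb)\cong Q_0[t]\oplus(bP)_c$ for an endomorphism $c$ of $bP$.
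By \eqref{eq:Pa} and Lemma~\ref{lem:product}(2), $|\Delta(M)|\leq4\eps$.
Thus $\Delta=0$ and $\rho=\rho'$.
\end{proof}

In particular, a commuting element which is transcendental over the
center is never an eigenvalue of a matrix over $R$.

\begin{corollary}
Let $R$ be a subring of a ring $S$, and let $\rho\in\PP(S)$. Suppose that
$z\in S$ commutes with $R$ and that $\rho(f(z))=1$ for all nonzero
$f\in K[t]$. Then $\rho(z1_n-a)=n$ for every $a\in M_n(R)$.
\end{corollary}

\begin{proof}
The pullback of $\rho$ along $t\mapsto z$ agrees with $\rho_\infty$ on
$K[t]$, and hence on $R[t]$. Substituting the companion matrix of $t^j$
in $t1_n-a$ produces a matrix with a unitriangular submatrix of size
$(j-1)n$. Thus $\rho_{t,j}(t1_n-a)\geq(1-1/j)n$, and the result follows.
\end{proof}

\section{Generators and rank functions}\label{sec:gen}
Here $\Lambda$ is an arbitrary ring and all modules are finitely
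presented. Let $\gen(M)$ be the least number of generators of $M$, and
put
\[
 \gamma(M)=\lim_{k\to\infty}\frac{\gen(M^k)}{k}.
\]
The limit exists by subadditivity. The function $\gamma$ is subadditive
on direct sums, does not increase on passing to quotients, and satisfies
$\gamma(M^n)=n\gamma(M)$ and $\gamma(\Lambda)\leq1$.

An extension may need more generators than the corresponding direct sum.
The following lemma removes the difference by means of one additional
copy; compare \cite[Proposition~3.2]{LZ}.

\begin{lemma}\label{lem:copy}
If $M_1\xrightarrow{\iota}M_2\xrightarrow{\pi}M_3\to0$ is exact, then
\[
 \gen(M_2^n)\leq(n+1)\gen(M_1\oplus M_3)\qquad(n\geq1).
\]
Consequently, $\gamma(M_2)\leq\gamma(M_1\oplus M_3)$.
\end{lemma}

\begin{proof}
Let $(f_1,f_3):F\to M_1\oplus M_3$ be surjective, with $F$ free, and
choose $g:F\to M_2$ with $\pi g=f_3$. Consider
\[
 F^{n+1}\longrightarrow M_2^n,\qquad
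 (z_0,\dots,z_n)\longmapsto(gz_{j-1}+\iota f_1z_j)_{j=1}^n.
\]
Given $m_1,\dots,m_n\in M_2$, put $m_{n+1}=0$ and choose $z_0$ with
$f_3z_0=\pi m_1$. If $f_3z_{j-1}=\pi m_j$, then
$m_j-gz_{j-1}\in\iota M_1$. Since $(f_1,f_3)$ is surjective, we can
choose $z_j$ with
\[
 \iota f_1z_j=m_j-gz_{j-1},\qquad f_3z_j=\pi m_{j+1}.
\]
Hence the map is surjective, which gives the first inequality. Applying
it to $k$ copies of the sequence and letting $k\to\infty$, we get
$n\gamma(M_2)\leq(n+1)\gamma(M_1\oplus M_3)$ for all $n$.
\end{proof}

The description of rank functions as states in the next proof is in the
spirit of Hung and Li \cite{HL}.

\begin{proposition}\label{prop:duality}
If $\gamma(T)>0$, then $\dim_\rho T=\gamma(T)$ for some
$\rho\in\PP(\Lambda)$.
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the Grothendieck group of finitely presented modules
under direct sum. Let $\mathcal G^+$ consist of the elements
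\[
 ([M_2]-[M_3])+([M_1']+[M_3']-[M_2']),
\]
where $M_1\to M_2\to M_3\to0$ and $M_1'\to M_2'\to M_3'\to0$ are exact.
This is a submonoid containing every class $[M]$. It defines a preorder
on $\mathcal G$ with order unit $[\Lambda]$. By
Proposition~\ref{prop:module}, the states are the functions $\dim_\rho$.

We claim that $[M]\leq[N]$ implies $\gamma(M)\leq\gamma(N)$. There are
exact sequences as above and a module $Z$ such that
\[
 M\oplus M_2\oplus M_1'\oplus M_3'\oplus Z\cong N\oplus Y,
 \qquad Y=M_3\oplus M_2'\oplus Z.
\]
Let $X$ be any module. Add $X\oplus M\oplus M_3\oplus Z$ to the last two
terms of the primed sequence. Lemma~\ref{lem:copy} and the surjection
$M_2\to M_3$ then give
\[
 \gamma(X\oplus M\oplus Y)
 \leq\gamma(X\oplus M\oplus M_3\oplus M_1'\oplus M_3'\oplus Z)
 \leq\gamma(X\oplus N\oplus Y).
\]
Replacing copies of $M$ by copies of $N$ one at a time, we obtain
\[
 n\gamma(M)\leq\gamma(M^n\oplus Y)\leq\gamma(N^n\oplus Y)
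 \leq n\gamma(N)+\gamma(Y).
\]
Letting $n\to\infty$ proves the claim.

As $\gamma(T)>0$, the claim shows that $k[T]\leq0$ is impossible for
$k\geq1$. In particular, the partially ordered quotient of $\mathcal G$
by $\mathcal G^+\cap(-\mathcal G^+)$ is nonzero. Moreover,
$k[T]\leq r[\Lambda]$ implies $r>0$ and $k\gamma(T)\leq r$.
Proposition~\ref{prop:GH} now gives $\rho$ with
$\dim_\rho T\geq\gamma(T)$. The reverse inequality follows from
$k\dim_\rho T\leq\gen(T^k)$.
\end{proof}

\section{Chains of submodules over the free group}\label{sec:chain}
Let $\N$ be the von Neumann algebra of $F_2$, with trace $\tau$. Let
$\Tr$ be the trace on $M_b(\N)$ with $\Tr1=b$, let
$\|z\|_2^2=\Tr(z^*z)$, and let $\mathbb E:M_b(\N)\to M_b(\C)$ apply
$\tau$ to each entry. The ring $\U$ is regular. The map $p\mapsto p\,\U^b$
is an isomorphism from the projection lattice of $M_b(\N)$ onto
$\Lat(\U^b)$, and $\dim p\,\U^b=\Tr p$; see \cite[Chapter~8]{Luck}.
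Since $\N$ is a factor, $\U$ is simple and the centralizer of
$\{u_1,u_2\}$ in $\U$ is $\C$. The ring $\U$ is also rank complete
\cite{Thom}.

For a subspace $A\subseteq\C^b$, write $A_\U=A\otimes_\C\U$. Left
multiplication by $u_i$ is an automorphism of the right module $\U^b$. It
preserves every $A_\U$ and commutes with $M_b(\C)$.

The conjugation representation of $F_2$ on $\ell^2(F_2\setminus\{1\})$
comes from an action with cyclic stabilizers, so it is weakly contained
in the regular representation. By Kesten's theorem \cite{Kesten},
$u_1+u_1^{-1}+u_2+u_2^{-1}$ has norm at most $2\sqrt3$ in it. Since
$4-2\sqrt3>1/2$, applying this to each entry gives
\begin{equation}\label{eq:gap}
 \sum_{i=1}^2\|u_izu_i^*-z\|_2^2\geq\tfrac12\|z-\mathbb Ez\|_2^2
 \qquad(z\in M_b(\N)).
\end{equation}

\begin{definition}
A submodule $U\in\Lat(\U^b)$ is \emph{sparse} if
$\dim(U\cap A_\U)\leq\frac12\dim_\C A$ for every subspace
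$A\subseteq\C^b$.
\end{definition}

\begin{lemma}\label{lem:scale}
If $U$ is sparse, there is $g\in\mathrm{GL}_b(\C)$ such that the
projection $q$ corresponding to $gU$ satisfies $\mathbb Eq\leq\frac23$.
\end{lemma}

\begin{proof}
We may assume $U\neq0$. Let $p$ be the projection of $U$. Inverses and
functional calculus of compressions by $p$ are taken in $pM_b(\N)p$. For
$A\subseteq\C^b$, let $e_A$ be the orthogonal projection onto $A$ and put
$k_A=p(1-e_A)p$. The kernel projection of $k_A$ is $p\wedge e_A$.

For $0<\eta<1/2$, let $\chi_\eta$ be $1$ on $[0,\eta]$, zero on
$[2\eta,\infty)$, and linear in between. The number $\Tr\chi_\eta(k_A)$
is continuous in $A$. As $\eta\downarrow0$, it decreases to
$\Tr(p\wedge e_A)\leq\frac12\dim A$. It vanishes for $A=0$. By
compactness of the Grassmannians, one value of $\eta$ satisfies
\begin{equation}\label{eq:eta}
 \Tr1_{[0,\eta]}(k_A)\leq\Tr\chi_\eta(k_A)\leq\tfrac35\dim A
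 \qquad\text{for all }A.
\end{equation}

Let $h\in M_b(\C)$ be positive definite with $h\leq1$. For $0<r<1$, let
$A_r$ be its spectral subspace for $(0,r]$. Then $php\geq rk_{A_r}$. The
min-max principle and \eqref{eq:eta} give
$\Tr1_{[0,\eta r]}(php)\leq\frac35\dim A_r$. Since
$-\log x=\int_x^1dr/r$, it follows that
\begin{align*}
 -\Tr\log(php)&=\int_0^1\Tr1_{[0,r]}(php)\,\frac{dr}{r}\\
 &\leq b\log\frac1\eta+\frac35\int_0^1\dim A_r\,\frac{dr}{r}
 =b\log\frac1\eta-\frac35\log\det h.
\end{align*}
Thus the continuous function
\[
 \Phi(h)=\Tr\log(php)-\tfrac23\log\det h
 \geq-b\log\frac1\eta-\frac1{15}\log\det h
\]
tends to infinity as $\det h\to0$. It therefore attains its minimum on
the positive definite contractions, say at $h=g^2$ with $g$ positive.

The projection of $gU$ is $q=gp(php)^{-1}pg$. For positive $z\in M_b(\C)$
and small $r\geq0$, the matrix $g(1-rz)g$ is a positive definite
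contraction. Differentiating at $r=0$ gives
\[
 0\leq-\Tr\bigl((php)^{-1}pgzgp\bigr)+\tfrac23\Tr z
 =\Tr\bigl((\tfrac23-\mathbb Eq)z\bigr).
\]
As $z$ was arbitrary, $\mathbb Eq\leq\frac23$.
\end{proof}

\begin{lemma}\label{lem:expand}
Let $U\in\Lat(\U^b)$ be sparse. If $U'\in\Lat(U)$ satisfies
$u_iU'\subseteq U$ for $i=1,2$, then $\dim U\leq24\dim(U/U')$.
\end{lemma}

\begin{proof}
Take $g$ and $q$ from Lemma~\ref{lem:scale}. Then
\[
 \|q-\mathbb Eq\|_2^2=\Tr q-\Tr\bigl((\mathbb Eq)^2\bigr)
 \geq\tfrac13\dim U.
\]
The intersection $u_igU\cap gU$ contains $u_igU'$, so
\[
 \|u_iqu_i^*-q\|_2^2\leq2\Tr q-2\Tr(u_iqu_i^*\wedge q)\leq2\dim(U/U').
\]
By \eqref{eq:gap}, $\frac16\dim U\leq4\dim(U/U')$.
\end{proof}

The next proposition says that the pair $(u_1^{\oplus k},u_2^{\oplus k})$
stays far from jointly nilpotent pairs, uniformly in $k$. A single
application of Lemma~\ref{lem:expand} does not suffice, because the same
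error could serve at every step of a chain. We therefore construct a
second chain along which the errors are increments of one increasing
function.

\begin{proposition}\label{prop:chain}
Let $0=U_{-1}\subseteq U_0\subseteq\dots\subseteq U_n=\U^k$ and $V$
belong to $\Lat(\U^k)$. Suppose that
\[
 u_i(U_j\cap V)\subseteq U_{j-1}\qquad(i=1,2,\ 0\leq j\leq n).
\]
Then $k\leq50\dim(\U^k/V)$.
\end{proposition}

\begin{proof}
For subspaces $A\subseteq\C^k$, put
$\phi_j(A)=\dim(U_j\cap A_\U)-\frac12\dim A$. Let $A_{-1}=0$. Given
$A_{j-1}$, choose $A_j\supseteq A_{j-1}$ of largest dimension subject to
\begin{equation}\label{eq:up}
 \phi_j(A_j)\geq\phi_j(A_{j-1}).
\end{equation}
Then $A_n=\C^k$, because $\phi_n(A)=\frac12\dim A$. Maximality gives
\begin{equation}\label{eq:down}
 \phi_j(A)\leq\phi_j(A_j)\qquad(A\supseteq A_j),
\end{equation}
and this also holds for $j=-1$.

Fix $j\geq0$ and put $b_j=\dim(A_j/A_{j-1})$. For $X\in\Lat(\U^k)$, let
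$\overline X$ be the image of $X\cap(A_j)_\U$ in
$(A_j/A_{j-1})\otimes_\C\U\cong\U^{b_j}$. For
$A_{j-1}\subseteq A\subseteq A_j$, the modular law gives
\begin{equation}\label{eq:block}
 \dim\bigl(\overline X\cap(A/A_{j-1})_\U\bigr)
 =\dim(X\cap A_\U)-\dim\bigl(X\cap(A_{j-1})_\U\bigr).
\end{equation}
Hence $\dim\overline{U_j}\geq b_j/2$ by \eqref{eq:up}, and
$\overline{U_{j-1}}$ is sparse by \eqref{eq:down} for the index $j-1$.
Put
\[
 W=\overline{U_j\cap V},\qquad d_j=\dim\overline{U_j}-\dim W.
\]
By hypothesis, $u_iW\subseteq\overline{U_{j-1}}$. In particular,
$\dim\overline{U_{j-1}}\geq\dim W\geq b_j/2-d_j$. Since
$\overline{U_{j-1}}\subseteq\overline{U_j}$, the submodule
$\overline{U_{j-1}}\cap W$ has codimension at most $d_j$ in
$\overline{U_{j-1}}$. Lemma~\ref{lem:expand} now gives
$b_j/2-d_j\leq24d_j$, that is,
\begin{equation}\label{eq:bd}
 b_j\leq50d_j.
\end{equation}

The function $\nu(X)=\dim X-\dim(X\cap V)=\dim((X+V)/V)$ is increasing on
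$\Lat(\U^k)$. By \eqref{eq:block},
\begin{align*}
 d_j&=\nu\bigl(U_j\cap(A_j)_\U\bigr)-\nu\bigl(U_j\cap(A_{j-1})_\U\bigr)\\
 &\leq\nu\bigl(U_j\cap(A_j)_\U\bigr)
      -\nu\bigl(U_{j-1}\cap(A_{j-1})_\U\bigr).
\end{align*}
These bounds telescope, so $\sum_jd_j\leq\nu(\U^k)=\dim(\U^k/V)$. Since
$\sum_jb_j=k$, the result follows from \eqref{eq:bd}.
\end{proof}

\section{Rank functions in two variables}\label{sec:two}
From now on, put
\[
 \Lambda=\U\langle y_1,y_2\rangle,\qquad
 \theta=u_1y_1+u_2y_2,\qquad T=\Lambda/(1-\theta)\Lambda.
\]
We show that a small generating set for $T^k$ would produce a chain of
the kind just excluded. Over a field, a related link between
noncommutative polynomials and low-rank perturbations of jointly
nilpotent tuples appears in \cite{HKV}.

\begin{lemma}\label{lem:generators}
For every $k\geq1$, we have $\gen(T^k)\geq k/50$.
\end{lemma}

\begin{proof}
Suppose that $T^k$ has $w$ generators. Then there is
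$G\in M_{k,w}(\Lambda)$ such that
\[
 \pi:\Lambda^k\oplus\Lambda^w\to\Lambda^k,\qquad
 \pi(z,f)=(1-\theta)z+Gf,
\]
is surjective. Let $Z_j$ consist of the pairs $(z,f)$ of degree at most
$j$ in $y_1,y_2$ for which $\pi(z,f)$ is constant, and let $Z_{-1}=0$.
Each $Z_j$ is the kernel of a map between finitely generated free
$\U$-modules. The submodules $U_j=\pi Z_j\in\Lat(\U^k)$ increase, and
$U_n=\U^k$ for some $n$.

Every column $z$ over $\Lambda$ has a unique expression
$z=z(0)+(\partial_1z)y_1+(\partial_2z)y_2$, with $z(0)$ constant. Let
$Z_j^0=\{(z,f)\in Z_j:f(0)=0\}$. Take $(z,f)\in Z_j^0$ and put
$v=\pi(z,f)$. Comparing constant terms gives $v=z(0)$. Applying
$\partial_i$ gives
\[
 0=(1-\theta)\partial_iz-u_iz(0)+G\,\partial_if.
\]
Thus $u_iv=\pi(\partial_iz,\partial_if)$, and so
\begin{equation}\label{eq:lower}
 u_i\,\pi Z_j^0\subseteq U_{j-1}.
\end{equation}

For $0\leq j\leq n$, let $C_j$ be a complement of $\pi Z_j^0\cap U_{j-1}$
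in $\pi Z_j^0$. Since $C_j\subseteq U_j$ and $C_j\cap U_{j-1}=0$, the sum
$V=C_0+\dots+C_n$ is direct, and $U_j\cap V=C_0\oplus\dots\oplus C_j$.
By \eqref{eq:lower}, the hypothesis of Proposition~\ref{prop:chain}
holds.

Let $J_j\subseteq\U^w$ be the image of $Z_j$ under $(z,f)\mapsto f(0)$.
The module $U_j/(U_{j-1}\oplus C_j)$ is a quotient of
$Z_j/(Z_{j-1}+Z_j^0)\cong J_j/J_{j-1}$. Therefore
\[
 \dim(\U^k/V)=\sum_{j=0}^n\dim\bigl(U_j/(U_{j-1}\oplus C_j)\bigr)
 \leq\sum_{j=0}^n\dim(J_j/J_{j-1})\leq w.
\]
Proposition~\ref{prop:chain} gives $k\leq50w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
By Lemma~\ref{lem:generators}, $\gamma(T)\geq1/50$.
Proposition~\ref{prop:duality} gives $\rho\in\PP(\Lambda)$ with
$1-\rho(1-\theta)=\dim_\rho T\geq1/50$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\rho$ be as in Theorem~\ref{thm:pencil}, and let $\mathbb T$ be the
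unit circle. For distinct $\xi_1,\dots,\xi_r\in\mathbb T$, the Chinese
remainder theorem in $\C[\theta]$ shows that
$\bigoplus_j\Lambda/(1-\xi_j\theta)\Lambda$ is cyclic. Hence
$\sum_j(1-\rho(1-\xi_j\theta))\leq1$. The set
\[
 \Xi=\{\xi\in\mathbb T:\rho(1-\xi\theta)\leq49/50\}
\]
is therefore finite, and it contains $1$.

For $\zeta\in\mathbb T$, the assignment $u_i\mapsto\zeta u_i$ extends to
a trace-preserving automorphism of $\N$, and hence to an automorphism of
$\U$. Extend it to an automorphism $\alpha_\zeta$ of $\Lambda$ which
fixes $\C\langle y_1,y_2\rangle$ pointwise. Then
$\alpha_\zeta(\theta)=\zeta\theta$.

Let $E_{ab}$ be the matrix units of $M_4(\Lambda)$, and put
\[
 X_1=E_{21}+E_{42}+y_1E_{43},\qquad X_2=E_{31}+y_1E_{42}+y_2E_{43}.
\]
Then
\[
 X_1^2=E_{41},\qquad X_1X_2=X_2X_1=y_1E_{41},\qquad X_2^2=y_2E_{41},
\]
and all products of three factors vanish. Since $X_1$ and $X_2$ commute
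with $\U$, there is a homomorphism $\psi:R[t_1,t_2]\to M_4(\Lambda)$ with
$\psi(r)=r1_4$ for $r\in R$ and $\psi(t_i)=X_i$. Define
\[
 \rho_\zeta=\tfrac14\,\rho\circ\alpha_\zeta\circ\psi\in\PP(R[t_1,t_2]).
\]
Each $\rho_\zeta$ vanishes on $(t_1,t_2)^3$. Its restriction to
$\C[t_1,t_2]$ does not depend on $\zeta$, because $\psi$ maps that ring
into $M_4(\C\langle y_1,y_2\rangle)$.

For $\xi\in\mathbb T$, let
$q_\xi=t_1^2-\xi(u_1t_1t_2+u_2t_2^2)\in R[t_1,t_2]$. Then
$\psi(q_\xi)=(1-\xi\theta)E_{41}$, so
\[
 \rho_\zeta(q_\xi)=\tfrac14\rho(1-\zeta\xi\theta).
\]
If $\rho_\zeta=\rho_{\zeta'}$, evaluation at $q_{\bar\zeta}$ shows that
$\zeta'\bar\zeta\in\Xi$. The map $\zeta\mapsto\rho_\zeta$ thus has finite
fibers, and its image is uncountable.
\end{proof}

Theorem~\ref{thm:one} holds in every characteristic. The proof of
Theorem~\ref{thm:two} uses positivity in Lemma~\ref{lem:scale}, and we do
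not know whether a similar example exists in positive characteristic.

\section*{AI statement}
This paper was written by an AI system and has not been refereed.

\begin{thebibliography}{99}
\bibitem{Amitsur} S.~A. Amitsur, \emph{Generalized polynomial identities
and pivotal monomials}, Trans. Amer. Math. Soc. 114 (1965), 210--226.
\bibitem{Barthe} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb
inequality}, Invent. Math. 134 (1998), 335--361.
\bibitem{Birkhoff} G. Birkhoff, \emph{Lattice theory}, revised ed., Amer.
Math. Soc. Colloq. Publ. 25, 1948.
\bibitem{Forster} J. Forster, \emph{A linear lower bound on the unbounded
error probabilistic communication complexity}, J. Comput. System Sci. 65
(2002), 612--625.
\bibitem{GoodearlPO} K.~R. Goodearl, \emph{Partially ordered abelian
groups with interpolation}, Math. Surveys Monogr. 20, Amer. Math. Soc.,
1986.
\bibitem{Goodearl} K.~R. Goodearl, \emph{Von Neumann regular rings},
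2nd ed., Krieger, 1991.
\bibitem{GH} K.~R. Goodearl and D. Handelman, \emph{Rank functions and
$K_0$ of regular rings}, J. Pure Appl. Algebra 7 (1976), 195--216.
\bibitem{Halperin} I. Halperin, \emph{Von Neumann's arithmetics of
continuous rings}, Acta Sci. Math. (Szeged) 23 (1962), 1--17.
\bibitem{HKV} J.~W. Helton, I. Klep, and J. Vol\v{c}i\v{c}, \emph{Geometry
of free loci and factorization of noncommutative polynomials}, Adv. Math.
331 (2018), 589--626.
\bibitem{HL} T.~F. Hung and H. Li, \emph{Malcolmson semigroups},
J. Algebra 623 (2023), 193--233.
\bibitem{JZbase} A. Jaikin-Zapirain, \emph{The base change in the Atiyah
and the L\"uck approximation conjectures}, Geom. Funct. Anal. 29 (2019),
464--538.
\bibitem{JZsurvey} A. Jaikin-Zapirain, \emph{$L^2$-Betti numbers and their
analogues in positive characteristic}, Groups St Andrews 2017 in
Birmingham, London Math. Soc. Lecture Note Ser. 455, 2019, 346--405.
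\bibitem{JL} A. Jaikin-Zapirain and D. L\'opez-\'Alvarez, \emph{On the
space of Sylvester matrix rank functions}, arXiv:2012.15844.
\bibitem{JiLi} B. Jiang and H. Li, \emph{Sylvester rank functions for
amenable normal extensions}, J. Funct. Anal. 280 (2021), 108913.
\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in
representation spaces}, Lecture Notes in Math. 732, Springer, 1979,
233--243.
\bibitem{Kesten} H. Kesten, \emph{Symmetric random walks on groups},
Trans. Amer. Math. Soc. 92 (1959), 336--354.
\bibitem{Linnell} P.~A. Linnell, \emph{Division rings and group von
Neumann algebras}, Forum Math. 5 (1993), 561--576.
\bibitem{LZ} Z. Liu and T. Zhang, \emph{The space of dimension functions
on a $C^*$-algebra}, arXiv:2611.12518.
\bibitem{LuZe} A. Lubotzky and E. Zelmanov, \emph{Dimension expanders},
J. Algebra 319 (2008), 730--738.
\bibitem{Luck} W. L\"uck, \emph{$L^2$-invariants: theory and applications
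to geometry and $K$-theory}, Springer, 2002.
\bibitem{Malcolmson} P. Malcolmson, \emph{Determining homomorphisms to
skew fields}, J. Algebra 64 (1980), 399--413.
\bibitem{Thom} A. Thom, \emph{$L^2$-cohomology for von Neumann algebras},
Geom. Funct. Anal. 18 (2008), 251--270.
\end{thebibliography}
\end{document}
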